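# Provable Shallow-circuit Supervised Learning with Linear Hamiltonian Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Ground states of data-dependent Hamiltonians offer a compact way to load classical data into a quantum processor, and classifiers of this kind have been trained on up to 50 qubits. It has remained open whether training succeeds at larger sizes, and how accurately the ground states must be prepared. Here we prove that randomly initialized linear Hamiltonian models train successfully at every sufficiently large size. For any data distribution and any fixed degree, stochastic gradient descent approaches the test loss of the best polynomial classifier of bounded norm. It needs polynomially many qubits, and its sample size does not grow with the number of qubits. No spectral gap, sparsity or initial overlap is assumed. When a polynomial separates the classes with a margin, one layer of two-qubit gates and four shots per data point suffice, even with a 5% error per qubit pair. We also exhibit tasks on which training the feature operators provably outperforms every fixed embedding. The results are analytical and do not imply a speedup over classical learning.

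## 1 Introduction

Quantum machine learning on classical data faces several obstacles at once. Loading the data can cost more than the computation saves [1]. Variational models can have vanishing gradients [2], and those that do not may still be trapped in poor local minima [3]. Any method for present hardware must also tolerate noise and a small measurement budget.

Candelori et al. [4], building on quantum cognition machine learning [5], address these obstacles with a Hamiltonian that depends linearly on the input. The label is read from its ground state, which is approximated by sample-based Krylov quantum diagonalization (SKQD) [6]. They trained this model on a synthetic dataset with up to 50 qubits and reached 91% accuracy. The experiment does not settle what happens for other data or larger systems. The guarantee for SKQD requires a gap, a sparse ground state and a reference state of good overlap. The gradients are also truncated after a few excited states, without an error bound.

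Later work has supplied parts of a theory. Molteni et al. [7] study a related model that encodes the whole dataset in one Hamiltonian. They prove a gradient bound for some parameters, the existence of universal approximators, a generalization bound and a cryptographic separation for a specially built instance. Their general test-error guarantee applies once training has reached a low energy, and the number of steps needed for this is not bounded [8]. Rajakumar et al. [9] sharpen the analysis of SKQD and show that it solves factoring-hard instances, but approximate sparsity remains a hypothesis. For parameterized circuits, global convergence has been proved assuming a nondegenerate tangent kernel or Jacobian [10, 11]. We know of no theorem showing that training the model of Ref. [4] reaches a small test loss.

In this work we prove such a theorem. The central observation is that, at random initialization, every polynomial $f$ has a single label operator that acts as $-f(x)$ times the Hamiltonian, up to small errors and for all inputs $x$. Its expectation is therefore $f(x)$ times the negative of the energy. A state with extensive negative energy reveals the sign of $f(x)$, even if it is far from the ground state.

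This has several consequences. One guarantee covers exact ground states, SKQD with noisy or shared bitstring pools, and noisy circuits with a single entangling layer. It tolerates any update rule for the feature operators within a size-independent distance of their initial values, including truncated gradients. We further show that gradients do not vanish with system size, and that a large update of the feature operators can achieve what no fixed embedding can. Finally, we prove that the ground states at initialization are not sparse, so the existing SKQD guarantees could not have given these results.

Our argument follows the outline of random-feature analyses of neural networks [12, 13]. Those analyses use a known activation function that acts on each neuron separately. Here the activation is a many-body solver, which is unknown, may be discontinuous and couples all the terms. The use of a correlation to bypass an unknown nonlinearity is familiar for linear targets [14], and our construction extends it to all polynomials.

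Section 2 defines the model, bounds its gradients, describes the training procedure and constructs the label operator. Section 3 proves the learning guarantees and the failure of sparsity. Section 4 discusses their limits.

## 2 Methods

### 2.1 The linear Hamiltonian model

Fix distinct non-identity Pauli strings $\hat P_1,\dots,\hat P_P$ on $n$ qubits. The main example is the *adjacent pattern* of Ref. [4]. It consists of $\sigma^x_i$, $\sigma^z_i$ and their four products on each pair of neighbors in an open chain, so $P=6n-4$. We take $n$ even.

An input $x\in\mathbb R^D$ defines the Hamiltonian

$$
H(x)=B-\sum_{f=1}^D x_fX_f=\sum_{p=1}^P\theta_p(x)\hat P_p,\qquad \theta_p(x)=\beta_p-\chi_p\cdot x. \tag{1}
$$

The parameters $w_p=(\beta_p,\chi_p)\in\mathbb R^{1+D}$ specify the bias operator $B$ and the feature operators $X_f$. A *solver* returns a vector $m\in[-1,1]^P$, whose entries are expectation values or measured outcomes of the strings in some state.

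We consider two classes, $y=\pm1$, so one label operator $O=\sum_po_p\hat P_p$ suffices. The logit is $l=o\cdot m$. The cross-entropy loss is $\ell(yl)$, where $\ell(u)=\ln(1+e^{-u})$ is convex, decreasing and 1-Lipschitz. We write $|\cdot|$ for the Euclidean norm. Except in Section 3.2 we assume $|x|=1$, which can be arranged for bounded data by rescaling and appending one coordinate.

Initially all parameters are independent, with $\chi_p\sim N(0,I_D)$ and $\beta_p\sim\nu$. The density $\nu$ is either the standard Gaussian or the Student density $\frac2\pi(1+t^2)^{-2}$. Both are even and have variance one. For every unit $x$, the initial coefficients $\theta_p$ are then i.i.d. with a law independent of $x$, and

$$
\mathbb E\,\theta_p=0,\qquad \mathbb E\,\theta_p^2=2,\qquad \mathbb E|\theta_p|\ge\sqrt{2/\pi}.
$$

Let $E_0(\theta)$ be the ground energy and $E_{\rm cl}(\theta)$ the lowest energy of a bitstring. Both are concave in $\theta$ and 1-Lipschitz in the $\ell_1$ norm. By the Efron–Stein inequality, every function $G$ with this Lipschitz property satisfies

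$$
\operatorname{Var}G(\theta)\le 2P. \tag{2}
$$

### 2.2 Gradients

For a nondegenerate ground state $\psi_0$, first-order perturbation theory gives $\partial m/\partial\theta=-\Xi$, where

$$
\Xi_{pq}=2\operatorname{Re}\sum_{j\ge1}\frac{\langle\psi_0|\hat P_p|\psi_j\rangle\langle\psi_j|\hat P_q|\psi_0\rangle}{E_j-E_0}. \tag{3}
$$

This matrix is positive semidefinite, and so is every truncation of the sum over $j$. Reference [4] observed non-vanishing gradients up to 50 qubits. A standard sum rule gives a lower bound on the exact gradients at all sizes.

**Proposition 1.** *Take the adjacent pattern and any $B$, $X_f$ and unit $x$ for which the ground state is nondegenerate. Let $J$ be the average of $|\theta_p(x)|$ over $p$, and let the $o_p$ be independent $N(0,1/P)$ variables. Then the loss gradients with respect to $(\beta_p)$ and to $(\chi_p)$ each have expected squared norm at least $(576J)^{-2}$.*

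*Proof.* Let $J_i$ be the sum of $|\theta_p|$ over the strings acting on qubit $i$, so $\sum_iJ_i\le2PJ$. Since $\langle\sigma_i^x\rangle^2+\langle\sigma_i^z\rangle^2\le1$, one of these two operators, say $\hat P_p$, has variance at least $1/2$. With $v_j=|\langle\psi_j|\hat P_p|\psi_0\rangle|^2$, we get

$$
\sum_{j\ge1}v_j\ge\tfrac12,\qquad \sum_{j\ge1}v_j(E_j-E_0)=\langle\hat P_pH\hat P_p-H\rangle\le2J_i .
$$

Cauchy–Schwarz gives $\Xi_{pp}\ge1/(4J_i)$. Summing over qubits, $\operatorname{tr}\Xi/P\ge n^2/(8P^2J)\ge1/(288J)$. Hence

$$
\mathbb E|\Xi o|^2=\operatorname{tr}(\Xi^2)/P\ge(\operatorname{tr}\Xi/P)^2\ge(288J)^{-2}.
$$

Both gradients have norm $|\ell'(yl)|\,|\Xi o|$. Averaging over $o\mapsto-o$ and using $\ell'(u)^2+\ell'(-u)^2\ge1/2$ completes the proof. ∎

Large gradients do not guarantee a good minimum. The rest of the paper therefore bounds the test loss itself.

### 2.3 Hybrid quantum-classical training

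The procedure has three hyperparameters: the number of steps $T$, a scale $S$ and a radius $\rho\in(0,1]$.

> **Algorithm 1.** Draw the initial parameters $w_p^0$ and set $o=0$. For $t=1,\dots,T$:
>
> 1. Draw a fresh input $x_t$ and compute the coefficients $\theta^t$ of the current $H(x_t)$.
> 2. Obtain $m_t$ from the solver and predict $l_t=o\cdot m_t$.
> 3. Receive $y_t$ and set $o\leftarrow o-\frac{S}{P\sqrt T}\,y_t\ell'(y_tl_t)\,m_t$.
> 4. Update $B$ and the $X_f$ by any rule that keeps $\sum_p|w_p-w_p^0|^2\le\rho^2P/2$.
>
> Return the model used at a uniformly random step.

Step 4 may use Eq. (3) with any number of energy terms and any optimizer, followed by projection onto the allowed ball. The constraint ensures $|\theta^t-\theta^0(x_t)|\le\rho\sqrt P$, where $\theta^0(x)$ denotes the coefficients under the initial parameters.

Each prediction is made on a fresh example before its label is seen. The expected test loss of the returned model is therefore

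$$
\overline{\mathcal L}=\frac1T\sum_{t=1}^T\mathbb E\,\ell(y_tl_t),
$$

and its misclassification probability is at most $\overline{\mathcal L}/\ln2$.

We call a solver *admissible* if it is of one of the following two types.

**(a) Memoryless.** The solver receives only $\hat\theta^t=\theta^t+\sqrt\rho\,\xi$, where $\xi\sim N(0,I_P)$ is drawn afresh. It may be any randomized map of this vector.

**(b) Nearly optimal.** The solver receives $\hat\theta^t=\theta^t$ and may use the whole history. There are a fixed compact set $K\subseteq[-1,1]^P$ and vectors $m_t'\in K$ such that, with $E_K(\theta)=\min_{m\in K}\theta\cdot m$,

$$
\mathbb E\big[\theta^t\cdot m_t'-E_K(\theta^t)\big]\le\rho P,\qquad \mathbb E|m_t-m_t'|^2\le\rho P .
$$

For either type, we measure the quality of the output by its negative energy per term,

$$
A_t=-\hat\theta^t\cdot m_t/P .
$$

*Execution with SKQD and with shallow circuits*

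We consider three solvers for the adjacent pattern.

- **Exact ground states.** The solver returns the expectation values in a ground state.
- **SKQD.** The solver diagonalizes $H$ in the span of at most $L$ bitstrings. We require the pool to contain a lowest-energy bitstring, which dynamic programming finds in $O(n)$ time. The other bitstrings are arbitrary. They may come from noisy Krylov circuits, from other members of a batch or from earlier epochs.
- **Pair circuits.** The chain is split into $n/2$ neighboring pairs. Each pair is prepared in the ground state of its own eight terms of $\hat\theta^t$. By the Schmidt decomposition, this takes one CZ gate and single-qubit gates. One shot is taken in each of the bases $xx$, $xz$, $zx$ and $zz$. The outcomes give $m_p=\pm1$ within pairs, and we set $m_p=0$ between pairs.

For pair circuits we allow noise that is independent between pairs and changes the outcome distribution of each shot on a pair by at most $\tau$ in total variation. The noise may be biased and may depend on the circuit.

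The analysis of SKQD rests on the fact that a small pool can barely register the off-diagonal terms.

**Lemma 1.** *Let $\Pi$ project onto the span of at most $L$ bitstrings, and put $Q=12(1+\ln2L)$. For every real combination $H_a=\sum_pa_p\hat P_p$ of off-diagonal strings of the adjacent pattern, $\|H_a\Pi\|\le\sqrt Q\,|a|$. Consequently, for any state in this span, the off-diagonal entries of $m$ have squared norm at most $Q$.*

*Proof.* Split the off-diagonal strings into six families. Two are $\{\sigma_i^x\}$ and $\{\sigma_i^x\sigma_{i+1}^x\}$. The other four are $\{\sigma_i^x\sigma_{i+1}^z\}$ and $\{\sigma_i^z\sigma_{i+1}^x\}$, each divided by the parity of $i$. Within a family the strings commute, and every nonempty product of distinct members is off-diagonal. Measuring a family in a bitstring therefore gives independent uniform signs.

Suppose $a$ is supported on one family. Let $\Pi_u$ be the spectral projector of $H_a^2$ above $u$. Hoeffding's inequality gives, for any unit vector $\varphi$ in the span,

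$$
\langle\varphi|\Pi_u|\varphi\rangle\le\min\{1,\operatorname{tr}\Pi\Pi_u\}\le\min\{1,\,2Le^{-u/2|a|^2}\}.
$$

Integrating over $u$ yields $|H_a\varphi|^2\le2(1+\ln2L)|a|^2$. Cauchy–Schwarz over the six families proves the first claim. The second follows by taking $a$ to be the off-diagonal part of $m$. ∎

**Lemma 2.** *Assume $P\ge9Q/\rho^2$ for SKQD and $\tau\le1/20$ for pair circuits. Then all three solvers are admissible, and*

$$
\mathbb E\,(\tfrac18-A_t)_+=O(P^{-1/2}+\sqrt\rho).
$$

*Except for pair circuits with $\tau>0$, there is also a number $c\ge1/8$, independent of $t$, with $\mathbb E|A_t-c|=O(P^{-1/2}+\sqrt\rho)$. The implied constants are universal.*

*Proof.* Write $\theta=\theta^0(x_t)$. If $G$ is 1-Lipschitz in $\ell_1$, Eq. (2) and the constraint in step 4 give

$$
\mathbb E\,|G(\hat\theta^t)-\mathbb EG(\theta)|/P\le\sqrt{2/P}+2\sqrt\rho. \tag{4}
$$

Consider the bitstring that aligns each qubit against the coefficient of its $\sigma_i^z$ term. The $\sigma^z\sigma^z$ terms have mean zero in this bitstring, so

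$$
-\mathbb EE_0/P\ge-\mathbb EE_{\rm cl}/P\ge\sqrt{2/\pi}\;n/P>1/8 .
$$

Exact ground states are of type (b), with $K$ the set of expectation vectors of all states. Apply Eq. (4) with $G=-E_0$.

For SKQD, let $K$ be the convex hull of the expectation vectors of bitstrings, so $E_K=E_{\rm cl}$. Let $m_t'\in K$ be $m_t$ with its off-diagonal entries set to zero. The variational principle and Lemma 1 give

$$
\theta^t\cdot m_t\le E_{\rm cl}(\theta^t)\le\theta^t\cdot m_t'\le\theta^t\cdot m_t+\sqrt Q\,|\theta^t| .
$$

Now $\sqrt Q\,\mathbb E|\theta^t|\le3\sqrt{QP}\le\rho P$ and $|m_t-m_t'|^2\le Q\le\rho P$. The solver is thus of type (b), and Eq. (4) with $G=-E_{\rm cl}$ gives the claims.

Pair circuits are of type (a). Given $\hat\theta^t$, independence between pairs bounds the variance of $PA_t$ by $8|\hat\theta^t|^2$, whose mean is $O(P)$. The conditional mean of $PA_t$ is at least $G(\hat\theta^t)$, with equality when $\tau=0$, where

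$$
G(\theta)=-\sum_{\text{pairs}}E_0^{\rm pair}(\theta)-2\tau\sum_{p\text{ within a pair}}|\theta_p| .
$$

Aligning both qubits of a pair against their single-qubit fields shows that $-\mathbb EE_0^{\rm pair}\ge2\sqrt2\,\mathbb E|\theta_p|$. Hence $\mathbb EG\ge\frac n2(2\sqrt2-16\tau)\mathbb E|\theta_p|>P/8$. Since $G$ is $1.1$-Lipschitz in $\ell_1$, Eq. (4) finishes the proof. ∎

### 2.4 A label operator for every polynomial

We now construct the label operator against which training will be compared. It appears only in the analysis, and the algorithm never computes it.

The affine case shows the idea. Let $\nu$ be Gaussian, $f(x)=f_0+u\cdot x$, and $h(w)=2(u\cdot\chi-f_0\beta)$. Then $\mathbb E[h(w_p)\mid\theta_p]=-f(x)\theta_p$ for every unit $x$. The label operator with coefficients $h(w_p)/P$ thus equals $-f(x)H(x)/P$ plus conditionally centered noise.

For a polynomial $f(x)=\sum_\alpha f_\alpha x^\alpha$ of degree at most $k\ge1$, use the Bombieri norm

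$$
\|f\|^2=\sum_\alpha f_\alpha^2\,\frac{\alpha!}{|\alpha|!}\le\sum_\alpha f_\alpha^2 .
$$

Cauchy–Schwarz gives $|f(x)|\le\sqrt{k+1}\,\|f\|$ on the unit sphere. For $\zeta\in(0,1]$, define

$$
\Lambda=\frac{3k^3}{\zeta},\qquad \Gamma(k,\zeta)=\frac{2(2\Lambda)^k}{\sqrt{\nu(\Lambda)}},\qquad q_0(t)=-t+\frac{\nu'(t)}{\nu(t)} .
$$

For the Student density $\Gamma\le(6k^3/\zeta)^{k+2}$, and for the Gaussian $\Gamma=e^{O(k^6/\zeta^2)}$. The next lemma uses the classical device of producing monomials by differentiating with respect to a bias [15, 16].

**Lemma 3.** *There are functions $h(\beta,\chi)$ and $q(\beta)$, with $\mathbb Eh^2\le\Gamma^2\|f\|^2$ and $\mathbb E|q-q_0|\le\zeta$, such that for every $x\in\mathbb R^D$ and $\theta=\beta-\chi\cdot x$,*

$$
\mathbb E[h\mid\theta]=f(x)\,\mathbb E[q(\beta)\mid\theta]. \tag{5}
$$

*For $|x|=1$, this equals $f(x)\,(-\theta+r(\theta))$ for a function $r$ with $\mathbb E|r(\theta)|\le\zeta$.*

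*Proof.* For both densities, direct integration gives $\int|tq_0|\nu=2$ and $\int(q_0\nu)^2\le4$. Let $\kappa_0$ be the restriction of the odd function $q_0\nu$ to $[-\Lambda,\Lambda]$. Let $\kappa_1$ be its orthogonal projection in $L^2[-\Lambda,\Lambda]$ onto polynomials of degree below $k$. Put $\kappa=\kappa_0-\kappa_1$, extended by zero, and $q=\kappa/\nu$. Then $\|\kappa\|_2\le2$.

The Legendre polynomials satisfy $|L_j'|\le j(j+1)/2$ on $[-1,1]$. Since $\int\kappa_0=0$, the numbers $c_j=\int\kappa_0(t)L_j(t/\Lambda)\,dt$ obey $|c_j|\le k^2/\Lambda$ for $j<k$. Therefore

$$
\|\kappa_1\|_1\le\sqrt{2\Lambda}\,\|\kappa_1\|_2=\Big(\sum_{j<k}(2j+1)c_j^2\Big)^{1/2}\le\frac{k^3}\Lambda .
$$

The part of $q_0\nu$ outside the interval has $L^1$ norm at most $2/\Lambda$. This proves $\mathbb E|q-q_0|\le\zeta$.

Let $\kappa^{[j]}$ be the $j$-fold integral of $\kappa$ from $-\infty$. The moments of $\kappa$ of order below $k$ vanish, so $\kappa^{[j]}$ is supported on $[-\Lambda,\Lambda]$ for $j\le k$. Young's inequality gives $\|\kappa^{[j]}\|_2\le2(2\Lambda)^j/j!$. With $\mathrm{He}_\alpha$ the multivariate Hermite polynomials, define

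$$
h(\beta,\chi)=\sum_\alpha f_\alpha\,\frac{\kappa^{[|\alpha|]}(\beta)}{\nu(\beta)}\,\mathrm{He}_\alpha(\chi).
$$

The $\mathrm{He}_\alpha$ are orthogonal with squared norms $\alpha!$, and $\nu\ge\nu(\Lambda)$ on the interval. The bound on $\mathbb Eh^2$ follows.

Let $\psi$ be smooth with compact support, and put $\Psi_j(s)=\int\kappa^{[j]}(b)\psi(b-s)\,db$. Integration by parts gives $\Psi_j^{(j)}=\Psi_0$. Gaussian integration by parts then gives

$$
\mathbb E[h\,\psi(\theta)]=\sum_\alpha f_\alpha\,\mathbb E\big[\mathrm{He}_\alpha(\chi)\Psi_{|\alpha|}(\chi\cdot x)\big]=\sum_\alpha f_\alpha x^\alpha\,\mathbb E\,\Psi_0(\chi\cdot x)=f(x)\,\mathbb E[q(\beta)\psi(\theta)].
$$

This is Eq. (5). Finally, $q_0(\beta)+\theta=\nu'(\beta)/\nu(\beta)-\chi\cdot x$, so

$$
\mathbb E[(q_0(\beta)+\theta)\psi(\theta)]=(|x|^2-1)\,\mathbb E\,\psi'(\theta).
$$

For $|x|=1$ we obtain $\mathbb E[q_0\mid\theta]=-\theta$, and we take $r(\theta)=\mathbb E[q-q_0\mid\theta]$. ∎

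It remains to show that the solver cannot correlate with the centered noise. This needs an argument because the current parameters, and any shared pool, carry information about the initialization. For type (a) we adapt information-theoretic generalization bounds [17, 18]. For type (b) we perturb the disorder and use concavity of the energy, as is common for disordered systems [19].

**Lemma 4.** *Suppose $\mathbb Eh^2\le S^2$. Fix $t$, put $\theta=\theta^0(x_t)$, and let $\eta_p=h(w_p^0)-\mathbb E[h(w_p^0)\mid x_t,\theta_p]$. For an admissible solver, $Z=\eta\cdot m_t/P$ satisfies*

$$
\mathbb E|Z|\le S\big(2P^{-1/2}+15\rho^{1/4}\big).
$$

*Proof.* We condition on $x_t$, which is independent of $W=(w_p^0)_p$. Given $\theta$, the $w_p^0$ are independent and the $\eta_p$ are centered. Also $\mathbb E\eta_p^2\le S^2$.

*Type (a).* Compare the law of $\hat\theta^t$ given $W$ with $N(\theta,\rho I)$. Data processing and convexity of relative entropy bound the mutual information by

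$$
I(W;m_t\mid\theta)\le\frac{\mathbb E|\theta^t-\theta|^2}{2\rho}\le\frac{\rho P}2 .
$$

Put $\tilde m=\operatorname{sign}(Z)\,m_t$, so that $|Z|=\eta\cdot\tilde m/P$. The sign adds at most $\ln2$ to the information. By conditional independence, the numbers $I_p=I(w_p^0;\tilde m\mid\theta)$ sum to at most $\rho P/2+\ln2$.

Let $\pi$ be the joint law of $(\theta,w_p^0,\tilde m)$. Let $\pi'$ have the same conditional marginals, but with $w_p^0$ and $\tilde m$ independent given $\theta$. The variable $F=\eta_p\tilde m_p$ has mean zero under $\pi'$ and second moment at most $S^2$ under both laws. Relative entropy dominates the squared Hellinger distance, so Cauchy–Schwarz gives

$$
\mathbb E_\pi F\le\Big(\int F^2(\sqrt{d\pi}+\sqrt{d\pi'})^2\Big)^{1/2}\Big(\int(\sqrt{d\pi}-\sqrt{d\pi'})^2\Big)^{1/2}\le2S\sqrt{I_p}.
$$

Averaging over $p$ yields $\mathbb E|Z|\le2S\sqrt{\rho/2+(\ln2)/P}$, which implies the claim.

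*Type (b).* Let $m^0\in K$ be a minimizer for $\theta$, chosen as a function of $\theta$ alone. Put $e=\theta\cdot m_t'-E_K(\theta)$. The constraint in step 4 and the definition of type (b) give $\mathbb Ee\le3\rho P$, with $x_t$ also averaged. For $\mu>0$, define

$$
U(v)=\mu\big[E_K(\theta)-E_K(\theta-v/\mu)\big].
$$

This function is convex and 1-Lipschitz in $\ell_1$. Testing the second minimum on $m^0$ and on $m_t'$ gives $U(v)\ge v\cdot m^0$ and $v\cdot m_t'\le\mu e+U(v)$. Applying these to $v=\pm\eta$, we find

$$
|\eta\cdot m_t'|\le|\eta\cdot m^0|+\mu e+U(\eta)+U(-\eta). \tag{6}
$$

The first term has mean at most $S\sqrt P$.

To bound the last two terms, set $\eta_p$ to zero where $|\eta_p|>M$ and center it again conditionally on $\theta$. Call the result $\eta_p'$. Then $|\eta_p'|\le2M$ and $\mathbb E|\eta_p-\eta_p'|\le2S^2/M$.

A centered variable in $[-2M,2M]$ is dominated in convex order by $2M$ times a uniform sign. By Jensen's inequality, this is in turn dominated by $\sqrt{2\pi}M$ times a standard Gaussian. Replacing one coordinate at a time gives

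$$
\mathbb EU(\pm\eta')\le\mu\,\mathbb E\big[E_K(\theta)-E_K(\theta-s\xi)\big],\qquad s=\sqrt{2\pi}M/\mu,\quad\xi\sim N(0,I_P).
$$

The vector $\theta-s\xi$ has the same law as $\theta$ with its Gaussian part multiplied by $\sqrt{1+s^2}\le1+s^2/2$. By the Lipschitz property, the right side is at most $\mu s^2P/2=\pi M^2P/\mu$.

Finally, Cauchy–Schwarz gives $\mathbb E|\eta\cdot(m_t-m_t')|\le SP\sqrt\rho$. Together with Eq. (6), this yields

$$
\mathbb E|Z|\le\frac S{\sqrt P}+3\mu\rho+\frac{2\pi M^2}\mu+\frac{4S^2}M+S\sqrt\rho .
$$

Choose $M=S\rho^{-1/4}$ and $\mu=S\rho^{-3/4}$, and note that $8+2\pi<15$. ∎

## 3 Results

### 3.1 Test loss of the trained model

Our first theorem holds for any set of Pauli strings and any data distribution.

**Theorem 1.** *Let $f$ be a polynomial of degree at most $k$, let $\zeta\in(0,1]$, and suppose $S\ge\Gamma(k,\zeta)\|f\|$. With any admissible solver, Algorithm 1 satisfies*

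$$
\overline{\mathcal L}\le\frac1T\sum_{t=1}^T\mathbb E\max_{|e|\le\zeta}\ell\big((A_t+e)\,y_tf(x_t)\big)+S\Big(\frac1{\sqrt T}+\frac4{\sqrt P}+16\rho^{1/4}\Big). \tag{7}
$$

*Proof.* Let $o_p^*=h(w_p^0)/P$, with $h$ from Lemma 3. We use the regret argument for online gradient descent [20]. Expand $|o-o^*|^2$ across step 3, use convexity of $\ell$ and $|m_t|^2\le P$, and sum over $t$. For every realized sequence $m_t$, this gives

$$
\frac1T\sum_t\big[\ell(y_tl_t)-\ell(y_t\,o^*\!\cdot m_t)\big]\le\frac{P|o^*|^2}{2S\sqrt T}+\frac S{2\sqrt T}. \tag{8}
$$

Since $\mathbb E\,P|o^*|^2\le S^2$, the right side has mean at most $S/\sqrt T$.

Fix $t$, and write $x=x_t$ and $\theta=\theta^0(x)$. By Lemma 3,

$$
o^*\!\cdot m_t=f(x)\Big[A_t+\frac{(\hat\theta^t-\theta)\cdot m_t}P+\frac1P\sum_pr(\theta_p)\,m_{t,p}\Big]+Z .
$$

Because $\Gamma\ge2\cdot6^k$, we have $|f(x)|\le S/8$. The second term in the bracket therefore contributes at most $(S/8)(\rho+\sqrt\rho)$ in expected absolute value.

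The third term has absolute value at most $\bar r=P^{-1}\sum_p|r(\theta_p)|$. Given $x$, this is an average of i.i.d. variables with mean at most $\zeta$. Moreover, $f(x)r(\theta_p)=\mathbb E[h\mid\theta_p]+f(x)\theta_p$ has $L^2$ norm at most $2S$. Hence $\mathbb E\,|f(x)|(\bar r-\zeta)_+\le2S/\sqrt P$.

Adding Lemma 4, we conclude that $o^*\!\cdot m_t$ equals $(A_t+e)f(x)$ for some $|e|\le\zeta$, up to an error of expected absolute value at most $S(4P^{-1/2}+16\rho^{1/4})$. The Lipschitz property of $\ell$ and Eq. (8) give Eq. (7). ∎

Combining this with Lemma 2 gives our main result, which places no hypothesis on the Hamiltonians met during training.

**Theorem 2.** *Take the adjacent pattern and any of the three solvers of Section 2.3. Let $k\ge1$, $R\ge1$ and $0<\varepsilon\le1/2$. For a sufficiently large universal constant $C$, and $S$ as specified below, choose*

$$
T\ge C(S/\varepsilon)^2,\qquad \rho=\big(\varepsilon/(CS)\big)^4,\qquad n\ge C(S/\varepsilon)^2 .
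$$

*For SKQD, also require $n\ge C\rho^{-2}\ln2L$.*

*(i) Separable data. Suppose $y\,g(x)\ge1$ almost surely for a polynomial $g$ of degree at most $k$ with $\|g\|\le R$. With $S=16\,\Gamma(k,\tfrac1{16})R\ln(1/\varepsilon)$, we have $\overline{\mathcal L}\le2\varepsilon$. Pair circuits may have any noise level $\tau\le1/20$.*

*(ii) Arbitrary data. Let $\zeta=\varepsilon/(16R\sqrt{k+1})$ and $S=8R\,\Gamma(k,\zeta)$, and take $\tau=0$ for pair circuits. For every data distribution,*

$$
\overline{\mathcal L}\le\min_{\deg g\le k,\ \|g\|\le R}\mathbb E\,\ell(y\,g(x))+\varepsilon .
$$

*Proof.* For (i), apply Theorem 1 with $\zeta=1/16$ and $f=16\ln(1/\varepsilon)\,g$. Since $yf=|f|$ lies between $16\ln(1/\varepsilon)$ and $S/8$,

$$
\ell\big((A_t+e)\,yf\big)\le\ell(\ln(1/\varepsilon))+\tfrac S8(\tfrac18-A_t)_+\le\varepsilon+\tfrac S8(\tfrac18-A_t)_+ .
$$

For (ii), take $f=g/c$, with $c\ge1/8$ from Lemma 2. Then $\|f\|\le8R$ and

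$$
|(A_t+e)f(x)-g(x)|\le\tfrac S8|A_t-c|+\tfrac\varepsilon2 .
$$

In both cases, Lemma 2 and Eq. (7) bound the remaining terms by $O\big(S(T^{-1/2}+P^{-1/2}+\rho^{1/4})\big)$. This is at most $\varepsilon/2$ when $C$ is large. ∎

For fixed $k$, the required $n$ and $T$ in part (i) are polynomial in $R/\varepsilon$ with either bias density. In part (ii) they are polynomial with the Student density, for which $S=(kR/\varepsilon)^{O(k)}$. They depend on the number of features only through $R$. The sample size $T$ need not increase when qubits are added, so there is no upper limit on the system size. Polynomials are dense in the continuous functions on the sphere, so part (ii) approaches the Bayes loss of every distribution as $k$ and $R$ grow.

The result for exact ground states extends to other geometries, such as the heavy-hex lattice. For any pattern containing all the $\sigma_i^z$, the proof of Lemma 2 gives $c\ge\sqrt{2/\pi}\,n/P$. This is a positive constant whenever $P=O(n)$.

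### 3.2 Learned versus fixed embeddings

Theorem 2 allows the feature operators to move but does not show that moving them helps. We now give a family of tasks for which it does. The argument adapts the one-step analysis of feature learning in two-layer networks [16, 21] and the correlation method for bounding fixed features [13, 22].

Let $x\sim N(0,I_D)$, and let the log-odds of $y=1$ be $\phi(u\cdot x)$ for an unknown unit vector $u$. We assume that $\phi$ is bounded and Lipschitz, and that $a=\mathbb E[y\,u\cdot x]\ne0$. Let $\mathcal L^*$ be the Bayes loss.

We use the adjacent pattern with exact ground states. Draw $B$ and $V=\sum_p\chi_p\hat P_p$ with independent standard Gaussian coefficients. Set $O=V/P$ and $X_f=s_fV$, starting from $s=0$. Take one gradient step of unit length in $s$, using a batch of $N$ examples. Then freeze $B$ and the $X_f$, reset $o$ to zero, and run steps 1–3 of Algorithm 1.

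**Theorem 3.** *(i) For every $\varepsilon>0$ there are $n_0$, $S$ and $T$, depending only on $\phi$ and $\varepsilon$, such that this procedure achieves $\overline{\mathcal L}\le\mathcal L^*+\varepsilon$ for all $n\ge n_0$ with $N=O_\phi(D/\varepsilon^2)$. The label operators produced by step 3 satisfy $\sqrt P\,|o|\le S\sqrt T$.*

*(ii) For every integer $j\ge1$ there is $\varepsilon_j>0$, depending only on $\phi$ and $j$, with the following property. Let $\Phi$ be any map into the unit ball of a real Hilbert space, chosen independently of $u$. For uniformly random $u$ and any $R>0$,*

$$
\mathbb E_u\inf_{|b|\le R}\mathbb E\,\ell\big(y\,b\cdot\Phi(x)\big)\ge\mathcal L^*+\varepsilon_j-R\,(j/D)^{j/4}.
$$

Part (ii) covers Pauli readouts of any fixed quantum embedding, with $\Phi=m/\sqrt P$ and $|b|=\sqrt P\,|o|$, whatever its depth or number of qubits. It also covers fidelity kernels, with $\Phi$ the density matrix. At accuracy $\varepsilon_j/2$, all of these need a readout norm of order at least $D^{j/4}$, and $j$ can be arbitrarily large. For the learned embedding, both the norm and the number of qubits are independent of $D$.

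*Proof of (i).* Changing the sign of $u$ and reflecting $\phi$ if necessary, assume $a>0$. The spectrum of $B$ is almost surely simple, because its discriminant is a polynomial in $\beta$ that is nonzero at $B=\sum_i2^i\sigma_i^z$.

At $s=0$ the logit $l_0$ does not depend on $x$, and Eq. (3) gives $\nabla_sl=(\chi^{\mathsf T}\Xi\chi/P)\,x$. The prefactor is almost surely positive, since $\Xi$ is nonzero and positive semidefinite. The negative batch gradient is therefore a positive multiple of

$$
\gamma=\frac1N\sum_{i=1}^N\big(y_i-\tanh(l_0/2)\big)x_i .
$$

Given $B$ and $V$, we have $\mathbb E\gamma=au$ and $\mathbb E|\gamma-au|^2\le4D/N$. The new parameter $s=\gamma/|\gamma|$ thus satisfies $\mathbb E|s-u|\le(4/a)\sqrt{D/N}$. For the stated $N$, the logit $\phi(s\cdot x)$ has expected loss at most $\mathcal L^*+\varepsilon/2$.

For a fresh input, $z=s\cdot x$ is standard Gaussian and independent of $(B,V)$, and $\theta_p=\beta_p-\chi_pz$. Given $z$, the coefficients are i.i.d. $N(0,1+z^2)$. By scaling and Efron–Stein, $-E_0/P$ has mean $c\sqrt{1+z^2}$ and variance at most $(1+z^2)/P$. As in Lemma 2, $c\ge1/8$.

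Polynomials are dense in Gaussian $L^2$, so we can choose a polynomial $g$ with $\mathbb E\,|g(z)/\sqrt{1+z^2}-\phi(z)|\le\varepsilon/4$. Apply Lemma 3 in one dimension to $f=g/(2c)$, and take $S=4\Gamma\|g\|$. Here $q_0=-2\beta$, so $\mathbb E[q_0\mid\theta_p]=-2\theta_p/(1+z^2)$. Since $m$ is a function of $\theta$, the centered noise satisfies $\mathbb EZ^2\le S^2/P$. Equation (5) then gives

$$
\mathbb E\,\Big|o^*\!\cdot m-\frac{g(z)}{\sqrt{1+z^2}}\Big|\le\frac S{\sqrt P}+4\Big(\zeta+\frac2{\sqrt P}\Big)\mathbb E|g(z)| .
$$

Choose $\zeta$ small, and then $n_0$ and $T$ large, so that this error and the regret in Eq. (8) sum to at most $\varepsilon/4$. None of these choices involves $D$. The norm bound follows by adding the lengths of the $T$ updates. ∎

The first step moves the feature operators from zero to order one. Truncating Eq. (3) changes only the scalar prefactor, so every truncation with a nonzero prefactor produces exactly the same step.

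*Proof of (ii).* The function $\phi$ is bounded and nonconstant, so it is not a polynomial. By Hahn–Banach in Gaussian $L^1$, there is a bounded function $r$, orthogonal to all polynomials of degree below $j$, with $\mathbb E[r\phi]<0$.

Let $p^*=1/(1+e^{-\phi})$, which is bounded away from 0 and 1, and let $\mathsf h$ be the binary entropy. Then $\mathcal L^*=\mathbb E\,\mathsf h(p^*)$ and $\mathsf h'(p^*)=-\phi$. After multiplying $r$ by a small positive number, we have $p^*+r\in(0,1)$ and

$$
\varepsilon_j:=\mathbb E\,\mathsf h(p^*+r)-\mathcal L^*>0 .
$$

The conditional loss of a logit $l$ is $\ln(1+e^l)-p^*l$. Also, $\ln(1+e^l)\ge pl+\mathsf h(p)$ for all $p\in[0,1]$. Taking $p=p^*+r$ and writing $r_u(x)=r(u\cdot x)$, we obtain for $|b|\le R$

$$
\mathbb E\,\ell(y\,b\cdot\Phi)\ge\mathcal L^*+\varepsilon_j-R\,\big|\mathbb E_x[r_u\Phi]\big| .
$$

The Hermite expansion of $r$ starts at degree $j$, and $|r|\le1$, so $|\langle r_u,r_{u'}\rangle|\le|u\cdot u'|^j$. Bounding the operator norm of $\mathbb E_u|r_u\rangle\langle r_u|$ by its Hilbert–Schmidt norm gives

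$$
\mathbb E_u\big|\mathbb E_x[r_u\Phi]\big|^2\le\big(\mathbb E_{u,u'}(u\cdot u')^{2j}\big)^{1/2}\le\Big(\frac{(2j-1)!!}{D^j}\Big)^{1/2}\le(j/D)^{j/2}.
$$

Jensen's inequality completes the proof. ∎

### 3.3 The ground states are not sparse

One might try to derive Theorem 2 by showing that SKQD converges to the ground state. For the initialization of Section 2.1, this is impossible with pools of subexponential size. Numerical evidence of a similar obstruction in Heisenberg and Hubbard models appears in Ref. [23].

**Proposition 2.** *Take the adjacent pattern at initialization and fix a unit $x$. There are universal constants $c',C'>0$ such that, with probability tending to one as $n\to\infty$, the following holds for every $L$ and every set of $L$ bitstrings. The set carries at most $C'\ln(2L)/n$ of the ground-state probability, and every state in its span has energy at least $E_0+c'n-C'\sqrt{n\ln2L}$.*

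*Proof.* Start from a lowest-energy bitstring, chosen using only the diagonal coefficients, and hold its even qubits fixed. Each odd qubit then sees a field $a_i\sigma_i^z+b_i\sigma_i^x$ and contributes $-|a_i|$ to the energy. Rotating the odd qubits independently gives

$$
E_{\rm cl}-E_0\ge\sum_{i\text{ odd}}\Big(\sqrt{a_i^2+b_i^2}-|a_i|\Big).
$$

The value $|a_i|$ is at most the sum of three terms $|\theta_p|$, so $|a_i|\le9$ with probability at least $1/2$ by Markov's inequality. Given the diagonal coefficients, $b_i$ contains an independent standard Gaussian, so $|b_i|\ge1/2$ with probability at least $1/2$. Thus $\mathbb E[E_{\rm cl}-E_0]=\Omega(n)$. By Eq. (2) and the law of large numbers, $E_{\rm cl}-E_0\ge c'n$ and $|\theta|^2\le3P$ with probability tending to one.

Write $H=H_{\rm diag}+H_{\rm off}$, and let $\Pi$ project onto the span of the set. Lemma 1 gives $\|H_{\rm off}\Pi\|\le\sqrt{3PQ}$, which proves the energy bound. The eigenvalue equation gives $\Pi(H_{\rm diag}-E_0)\psi_0=-\Pi H_{\rm off}\psi_0$. Since $\Pi$ commutes with $H_{\rm diag}$, it follows that $c'n\,|\Pi\psi_0|\le\sqrt{3PQ}$, which proves the probability bound. ∎

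With a pool of polynomial size, SKQD therefore returns a state that is asymptotically orthogonal to the ground state. Theorem 2 shows that the classifier learns nonetheless.

## 4 Discussion

We have shown that the trainability observed in Ref. [4] holds, for a suitable training schedule, at all sufficiently large sizes and for arbitrary data. The guarantee bounds the test loss and the number of training steps, and it needs no gap, sparsity or overlap. For separable data, it holds with $n/2$ two-qubit gates in one layer, four shots per example and a noise threshold independent of the size and the target accuracy. Theorem 3 supports the proposal to learn the encoding, by proving a separation from all fixed embeddings.

These results have limits. The constants are far too large to certify a 50-qubit experiment, and we report no simulations or hardware runs. Theorem 2 confines the feature operators to a ball around their initial values, and Theorem 3 leaves that regime only for targets that depend on one direction. The guarantee for exact ground states counts calls to the solver and does not bound their cost.

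The results also do not establish a quantum advantage. Pair circuits are classically simulable, and Theorem 2 includes the entirely classical solver with a pool of one bitstring. This agrees with the wider link between provable trainability and simulability [24]. Successful training alone is therefore not evidence that the quantum samples helped, and the single-bitstring solver is a natural control for future experiments.

Two questions seem most important. The first is whether unrestricted training of the feature operators converges for general targets. The second is whether, on interaction graphs whose low-energy states are classically hard to find, a quantum solver can reduce the number of qubits or examples needed for a natural learning task.
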